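\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A characterization of the self-similar Markov processes\\ that have a Yaglom limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
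We determine which positive self-similar Markov processes absorbed at $0$ have a Yaglom limit. Haas and Rivero reduced this question to an extreme value property of the extinction time, and verified that property under regularity assumptions on the underlying L\'evy process. We show that every non-increasing process has a Yaglom limit, with an explicit normalization. For non-monotone processes we give a necessary and sufficient condition, which compares the tail of the L\'evy measure with that of the potential measure. Under Cram\'er's condition and in the non-lattice case, it says that the first tail is negligible with respect to the second.

The monotone case rests on exact asymptotics for the tail of the exponential functional of a subordinator and for all its derivatives. These were known without drift and under a positive increase condition, which had been suspected to be necessary. We remove that condition and allow a drift. The non-monotone case rests on a ratio limit theorem for renewal measures.

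Last, we construct two L\'evy processes with the same L\'evy measure and the same Cram\'er exponent, only one of which leads to a Yaglom limit.
\end{abstract}

\section{Introduction and main results}

Let $X$ be a positive self-similar Markov process (pssMp) which reaches $0$ at an a.s.\ finite time $T_0$ and stays there. Write $\p_x$ for its law when it starts from $x$, and $t_F\in(0,\infty]$ for the right end of the support of $T_0$ under $\p_1$. Following Haas and Rivero \cite{HR}, we say that $X$ has a \emph{Yaglom limit} if there are a positive function $g$ and a probability measure $\nu$ on $(0,\infty)$ such that, weakly,
\begin{equation}\label{yaglom}
\p_1\left(\frac{X_t}{g(t)}\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\to t_F]{}\nu .
\end{equation}
This paper answers two questions left open in \cite{HR}:
\begin{itemize}
\item does every non-increasing pssMp have a Yaglom limit?
\item which non-monotone pssMp have one?
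\end{itemize}

We first fix the notation. Replacing $X$ by one of its powers, we may and do take the self-similarity index equal to $1$. By Lamperti's transformation \cite{Lamperti}, $X$ is under $\p_1$ a time change of $e^{\xi}$, where $\xi$ is a L\'evy process sent to $-\infty$ at an independent exponential time $\zeta$ of rate $q\ge0$. Either $q>0$ or $\xi$ drifts to $-\infty$, and $T_0$ is distributed as
$$I=\int_0^\zeta e^{\xi_s}\,\dd s.$$
We leave out the deterministic case, in which $\xi$ is an unkilled drift. It is shown in \cite{HR} that a Yaglom limit exists if and only if $I$ lies in the maximum domain of attraction (MDA) of a Gumbel, Weibull or Fr\'echet law. The problem is to read this property on $\xi$.

\bigskip

We begin with non-increasing processes. Then $-\xi$ is a possibly killed subordinator, with Laplace exponent
$$\phi(s)=q+ds+\int_0^\infty(1-e^{-sx})\,\Pi(\dd x),$$
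and $t_F=1/d\in(0,\infty]$. The map $s\mapsto s/\phi(s)$ increases strictly to $t_F$. We denote its inverse by $\varphi$, and we set
$$\theta=\frac{d}{q+\Pi(0,\infty)}\in[0,\infty).$$
Thus $\theta=0$ exactly when there is no drift or $\Pi$ is infinite.

\begin{theorem}\label{th:monotone}
Every non-increasing pssMp has a Yaglom limit. More precisely,
$$\p_1\left(\frac{\varphi(t)X_t}{t}\in\cdot\ \Big|\ t<T_0\right)\xrightarrow[t\to t_F]{}\nu,\qquad\text{where}\quad \int_0^\infty x^n\,\nu(\dd x)=\prod_{i=1}^n\frac{\phi(i)}{1+i\theta},\quad n\ge1,$$
and these moments determine $\nu$. Moreover $I\in\mathrm{MDA}_{\mathrm{Gumbel}}$ if $\theta=0$, and $I\in\mathrm{MDA}_{\mathrm{Weibull}}$ if $\theta>0$.
\end{theorem}

The case $\theta>0$ is a rewriting of \cite[Theorem 1.5]{HR}. For $\theta=0$, Theorems 1.2 and 1.4 of \cite{HR} require the \emph{positive increase} condition
\begin{equation}\label{posinc}
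\liminf_{x\to0}\frac{x\,\Pi(x,\infty)}{\int_0^x\Pi(y,\infty)\,\dd y}>0,
\end{equation}
and, when $d>0$, also that the upper limit of this ratio be less than $1$. We dispense with both assumptions by means of the following estimate.

\begin{theorem}\label{th:tail}
Let $-\xi$ be any subordinator with $\theta=0$. Then $t\mapsto\p(I>t)$ is infinitely differentiable on $(0,\infty)$, and there is a constant $c_\phi\in(0,\infty)$ such that for every $n\ge0$, as $t\uparrow t_F$,
$$(-1)^n\frac{\dd^n}{\dd t^n}\p(I>t)\sim c_\phi\left(\frac{\varphi(t)}{t}\right)^{n-1}\sqrt{\varphi'(t)}\,\exp\left(-\int_{1/\phi(1)}^t\frac{\varphi(r)}{r}\,\dd r\right).$$
\end{theorem}

The smoothness is known from Patie and Savov \cite{PS}. For $d=0$ and under \eqref{posinc}, the asymptotic formula is due to Minchev and Savov \cite{MS}, and independently to Haas \cite{Haas} for $q=0$ and $n\le1$. Both papers also give error terms, which we do not pursue. It is suggested in \cite[Remark 3.2]{MS}, and again in the survey \cite[Section 3.2.5]{survey}, that \eqref{posinc} may be necessary for the formula. Theorem \ref{th:tail} shows that it is not. Our proof uses the saddle point method, as in \cite{MS}. The new ingredient is a bound on the Mellin transform of $I$ which holds for all subordinators (Lemma \ref{lem:key}).

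\bigskip

We now turn to non-monotone processes, meaning that $-\xi$ is not a possibly killed subordinator. In this case $\Pi$ denotes the L\'evy measure of $\xi$ itself, and $U(\dd y)=\int_0^\infty\p(\xi_t\in\dd y)\,\dd t$ its potential measure on $\R$. For any measure $\mu$ we write $\ov\mu(x)=\mu(x,\infty)$. Put
$$\Psi(\lambda)=\ln\e\big[e^{\lambda\xi_1},\,1<\zeta\big],\qquad \gamma=\sup\{\lambda\ge0:\Psi(\lambda)\le0\}.$$
Then $\gamma<\infty$, $\Psi(\gamma)\le0$, and $\Psi<0$ on $(0,\gamma)$. In particular $\ov U$ is finite if $\gamma>0$. We call $\xi$ \emph{lattice} if there is $r>0$ such that, for all $t$, $\xi_t\in r\Z$ a.s.\ on $\{t<\zeta\}$.

\begin{theorem}\label{th:frechet}
A non-monotone pssMp has a Yaglom limit if and only if $\gamma>0$, $\xi$ is not lattice, and for every $a>0$
\begin{equation}\label{crit}
e^{\gamma a}\,\ov\Pi(x+a)-\ov\Pi(x)=o\big(\ov U(x)\big)\qquad\text{as }x\to\infty.
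\end{equation}
When $\Psi(\gamma)=0$, condition \eqref{crit} can be replaced in this statement by
\begin{equation}\label{critC}
\ov\Pi(x)=o\big(\ov U(x)\big)\qquad\text{as }x\to\infty.
\end{equation}
If the Yaglom limit exists, then $\p(I>t)$ is regularly varying with index $-\gamma$ and \eqref{yaglom} holds with $g(t)=t$.
\end{theorem}

The limit law is then the one described in \cite[Proposition 5.1]{HR}. Two sufficient conditions are given in \cite[Theorem 1.6]{HR}, both based on work of Rivero \cite{R05,R12}. The first is Cram\'er's condition $\Psi(\gamma)=0$ with $\Psi'(\gamma-)<\infty$. The second is convolution equivalence of $\xi_1$ with $\Psi(\gamma)<0$. Some cases with $\Psi'(\gamma-)=\infty$ can be reached through strong renewal theorems; see Kevei \cite{Kevei} and \cite[Remark 2.10]{AR}. Arista and Rivero \cite{AR} proved that $I$ has a regularly varying tail if and only if $e^{\sup\xi}$ has one. This is our starting point, and what we add is a criterion for the latter property.

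The criterion asks for no regularity of $U$. A lower bound on $\ov U$ is enough to check it, and crude bounds already give the following.

\begin{corollary}\label{cor}
A non-monotone pssMp has a Yaglom limit in each of the following cases:
\begin{enumerate}
\item[$\mathrm{(i)}$] $t\mapsto\ov\Pi(\ln t)$ is regularly varying at $\infty$ with a strictly negative index;
\item[$\mathrm{(ii)}$] $\xi$ is not lattice, $\gamma>0$, $\Psi(\gamma)=0$ and, with the convention $0/0=0$,
$$\sup_{a>0}\ \limsup_{x\to\infty}\frac{e^{\gamma a}\,\ov\Pi(x+a)}{\ov\Pi(x)}<\infty.$$
\end{enumerate}
\end{corollary}

Neither convolution equivalence nor any assumption on $\Psi'(\gamma-)$ is needed here. One might hope for a general criterion involving only $\Pi$ and $\gamma$, but there is none. In Example \ref{ex:two} we build two non-lattice processes with the same $\Pi$ and with $\Psi(1)=0$, exactly one of which gives a Yaglom limit. In particular, Cram\'er's condition alone is not sufficient.

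Theorem \ref{th:frechet} is deduced from a ratio limit theorem for renewal measures (Proposition \ref{prop:renewal}). The discrete counterpart is the question of when a renewal sequence satisfies $u_{n+1}/u_n\to1$. It goes back to de Bruijn and Erd\H{o}s \cite{dBE} and to Garsia, Orey and Rodemich \cite{GOR}, and Corollary \ref{cor} is in the spirit of their sufficient conditions. Identifying limit points of ratios through a convolution equation is also a classical device. The main new step is a symmetry argument (Lemma \ref{lem:sym}) which controls the paths with many large jumps.

\section{Background and preliminary results}

We collect here the results on exponential functionals and on convolution equations that will be used, and then a Stirling formula for the moments of $I$.

\subsection{Background on exponential functionals}

\begin{proposition}[{Haas and Rivero \cite[Proposition 2.7, Theorems 1.5 and 1.6]{HR}}]\label{prop:HR}\leavevmode
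\begin{enumerate}
\item[$\mathrm{(i)}$] Let $-\xi$ be a subordinator. If $\p(I>t+xg(t))/\p(I>t)\to e^{-x}$ as $t\to t_F$ for all $x>0$, then $I\in\mathrm{MDA}_{\mathrm{Gumbel}}$ and \eqref{yaglom} holds, with $\nu$ determined by its moments $\prod_{i=1}^n\phi(i)$.
\item[$\mathrm{(ii)}$] Let $-\xi$ be a subordinator with $\theta>0$. Then $I\in\mathrm{MDA}_{\mathrm{Weibull}}$ and \eqref{yaglom} holds with $g(t)=1/d-t$, with $\nu$ determined by its moments $\prod_{i=1}^n\phi(i)/(i+1/\theta)$.
\item[$\mathrm{(iii)}$] A non-monotone $X$ has a Yaglom limit if and only if $\p(I>t)$ is regularly varying with a strictly negative index. One can then take $g(t)=t$.
\end{enumerate}
\end{proposition}

Let $m$ be the law of $\ov\xi=\sup_{t<\zeta}\xi_t$. Recall that $m$ is proportional to the potential measure of the ascending ladder height process, which is a killed subordinator \cite[Chapter VI]{Bertoin}.

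\begin{proposition}[{Arista and Rivero \cite[Theorem 2.7]{AR}}]\label{prop:AR}
Let $X$ be non-monotone and $\lambda>0$. Then $\p(I>t)$ is regularly varying with index $-\lambda$ if and only if $\ov m(\ln t)$ is.
\end{proposition}

\subsection{Background on convolution equations}\label{sec:conv}

Fix $\gamma>0$. For a measure $\mu$ and a function $f$, put
$$\wh\mu(z)=\int e^{zy}\mu(\dd y),\qquad \mu*f(x)=\int f(x-y)\,\mu(\dd y),\qquad D_af(x)=e^{\gamma a}f(x+a)-f(x).$$
The tail of $\mu*\mu'$ is $\mu*\ov{\mu'}$. A positive function $f$ belongs to $\mathcal L_\gamma$ if $D_af=o(f)$ at $+\infty$ for all $a>0$, that is, if $f(\ln t)$ is regularly varying with index $-\gamma$.

Let $W>0$, and let $f\ge0$ be non-increasing near $+\infty$, with $f(x-t)=O(W(x))$ for each $t$. By Helly's theorem, every sequence tending to $\infty$ has a subsequence $(x_n)$ along which $f(x_n-t)/W(x_n)$ converges for all $t\in\R$. We call the resulting non-decreasing functions of $t$ the \emph{limit points of $f$ relative to $W$}. If all of them are multiples of $e^{\gamma t}$, then $D_af=o(W)$ for all $a>0$. By monotonicity, it suffices to identify them almost everywhere.

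\begin{theorem}[Deny \cite{Deny}]\label{th:deny}
Let $F$ be a finite measure on $\R$ which is not carried by any $r\Z$. Let $h\ge0$ be locally integrable, with $h(t)=\int h(t+y)F(\dd y)$ for all $t$. Then $h$ is a.e.\ a mixture of the functions $e^{\lambda t}$, over the real $\lambda$ such that $\wh F(\lambda)=1$. If there is no such $\lambda$, then $h=0$ a.e.
\end{theorem}

\begin{lemma}\label{lem:wiener}
Let $\mu$ be a measure on $(-\infty,1]$ with $\wh\mu(\beta)<\infty$ for some $\beta\in(0,\gamma)$, and with $\wh\mu(\gamma+iv)\neq0$ for all $v\in\R$. Let $W\in\mathcal L_\gamma$ be non-increasing, and let $f\ge0$ be non-increasing on $(0,\infty)$ with $f=O(W)$. If $D_a(\mu*f)=o(W)$ for all $a>0$, then $D_af=o(W)$ for all $a>0$.
\end{lemma}

\begin{proof}
Let $h$ be a limit point of $f$ relative to $W$. Then $e^{-\gamma t}h(t)$ is bounded. For fixed $t$ and large $x$, Potter's bounds give $f(x-t-y)\le Ce^{\beta y}W(x)$ for all $y\le1$. By dominated convergence and the hypothesis, $\int h(t+y)\mu(\dd y)=ce^{\gamma t}$ for some $c$. So the bounded function $h_0(t)=e^{-\gamma t}h(t)-c/\wh\mu(\gamma)$ satisfies $\int h_0(t+y)e^{\gamma y}\mu(\dd y)=0$ for all $t$. The convolution of $e^{\gamma y}\mu(\dd y)$ with a Gaussian density is an integrable function whose Fourier transform has no zero. By Wiener's theorem \cite[Chapter 9]{Rudin} its translates span a dense subspace of $L^1$, so $h_0=0$ a.e.
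\end{proof}

\subsection{A Stirling formula}\label{sec:stirling}

Here $-\xi$ is a subordinator, and $z=s+iv$ with $s>0$. We have $|\phi(z)|\ge\Re\phi(z)\ge\phi(s)>0$. Using principal logarithms, define
$$\psi(z)=\frac{\phi(z)}{z}=d+\int_0^\infty e^{-zx}\big(q+\ov\Pi(x)\big)\dd x,\qquad \ell(z)=\log z-\log\phi(z),$$
so that $\psi=e^{-\ell}$. Define also
$$\rho(s)=\phi(s)-s\phi'(s)=q+\int_0^\infty\big(1-e^{-sx}(1+sx)\big)\Pi(\dd x),\qquad N(s)=s^2\ell'(s)=\frac{\rho(s)}{\psi(s)}.$$
As $s\to\infty$, $\rho(s)$ increases to $q+\Pi(0,\infty)$ and $\psi(s)$ decreases to $d$. Hence
\begin{equation}\label{Ninf}
0<N(s)\le s,\qquad\text{and}\qquad N(s)\to\infty\ \text{ when }\theta=0.
\end{equation}

\begin{lemma}\label{lem:second}
We have $|\ell''(z)|\le4/s^2$. If $|v|\le s$, then also $|\ell''(z)|\le5N(s)/s^3$.
\end{lemma}

\begin{proof}
The first bound follows from $\ell''=-z^{-2}-\phi''/\phi+(\phi'/\phi)^2$, because $|\phi'(z)|\le\phi'(s)\le\phi(s)/s$ and $|\phi''(z)|\le|\phi''(s)|\le2\phi(s)/s^2$.

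For the second, write $\ell''=-\psi''/\psi+(\psi'/\psi)^2$. We have $|\psi'(z)|\le|\psi'(s)|=\rho(s)/s^2$. Since $\rho$ is non-decreasing, $|\psi''(z)|\le\psi''(s)\le2\rho(s)/s^3$. Also $|\psi(z)|\ge\psi(s)/\sqrt2$ for $|v|\le s$. Thus $|\ell''(z)|\le2\sqrt2N(s)/s^3+2N(s)^2/s^4$, and we use $N(s)\le s$.
\end{proof}

The function $\M(z)=\e[I^z]$ is analytic for $s>0$, and it satisfies $\M(z+1)=e^{\ell(z+1)}\M(z)$ by the moment identity of Carmona, Petit and Yor \cite{CPY} (see also \cite[Section 2.1]{HR}). The next formula is essentially \cite[Lemma 5.1]{MS}. We include a short proof.

\begin{lemma}\label{lem:stirling}
There is $c>0$ such that, uniformly in $v\in\R$ as $s\to\infty$,
$$\M(z)=c\exp\left(\int_1^z\ell(w)\,\dd w+\frac{\ell(z)}2+O(1/s)\right).$$
\end{lemma}

\begin{proof}
Let $S(z)=\int_1^z\ell+\ell(z)/2$. Then $S(z+1)-S(z)=\ell(z+1)+\Delta(z)$, where
$$\Delta(z)=-\frac12\int_0^1r(1-r)\,\ell''(z+r)\,\dd r,\qquad|\Delta(z)|\le\frac1{3s^2}.$$
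Hence $Q(z)=\M(z)\exp\big(-S(z)-\sum_{k\ge0}\Delta(z+k)\big)$ is analytic and $1$-periodic, and it suffices to show that it is constant. For $r\in(0,1)$ and integers $n\ge2$, convexity of $\ln\M$ gives
$$r\ell(n)\le\ln\M(n+r)-\ln\M(n)\le r\ell(n+1).$$
As $0<\ell'(s)\le1/s$, both this difference and $S(n+r)-S(n)$ are equal to $r\ell(n)+O(1/n)$. Therefore $Q(r)/Q(1)=Q(n+r)/Q(n)\to1$. So $Q$ is constant on $(0,1)$, hence everywhere.
\end{proof}

\section{Yaglom limits: Gumbel cases}

In this section $-\xi$ is a subordinator. Theorems \ref{th:monotone} and \ref{th:tail} both follow from the next proposition.

\begin{proposition}\label{prop:saddle}
Assume $\theta=0$. Then $k_n(r)=(-1)^n\frac{\dd^n}{\dd r^n}\p(I>r)$ exists on $(0,\infty)$ for all $n\ge0$. For fixed $n\ge0$ and $x\ge0$, and with $t=s/\phi(s)$,
$$k_n\big(te^{x/s}\big)\sim e^{-x}\,\frac{s^n\,\M(s)\,t^{-s-n}}{\sqrt{2\pi N(s)}}\qquad\text{as }s\to\infty.$$
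\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:tail}]
Take $x=0$ and $s=\varphi(t)$. From $\ell(\varphi(t))=\ln t$ we get $s^2/N(s)=1/\ell'(s)=t\varphi'(t)$, and
$$\int_1^s\ell(w)\,\dd w-s\ell(s)=-\ell(1)-\int_1^sw\,\ell'(w)\,\dd w=\ln\phi(1)-\int_{1/\phi(1)}^t\frac{\varphi(r)}r\,\dd r.$$
By Lemma \ref{lem:stirling}, $\M(s)t^{-s}\sim c\,\phi(1)\sqrt t\,\exp\big(-\int_{1/\phi(1)}^t\varphi(r)\dd r/r\big)$. This gives the formula, with $c_\phi=c\,\phi(1)/\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:monotone}]
Let $s=\varphi(t)$, which tends to $\infty$ as $t\uparrow t_F$. Suppose $\theta=0$. For $0<x'<x$ and large $s$ we have $te^{x'/s}\le t+xt/s\le te^{x/s}$. Proposition \ref{prop:saddle} with $n=0$ then yields $\p(I>t+xt/s)/\p(I>t)\to e^{-x}$, and Proposition \ref{prop:HR}(i) applies.

If $\theta>0$, then $(1/d-t)\varphi(t)/t=(\phi(s)-ds)/d\to1/\theta$, and Proposition \ref{prop:HR}(ii) gives the claim.
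\end{proof}

\subsection{A key inequality}

\begin{lemma}\label{lem:key}
For every subordinator and all $s,v>0$,
$$\Im\ell(s+iv)\ge N(s)\,\frac{v}{s^2+v^2}.$$
Consequently there is $C$ such that, for all large $s$ and all $v\in\R$,
\begin{equation}\label{decay}
|\M(s+iv)|\le C\,\M(s)\left(1+\frac{v^2}{s^2}\right)^{\frac14-\frac{N(s)}2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z=s+iv$. The drift cancels in the following expression:
$$-|z|^2\Im\psi(z)=v\Re\phi(z)-s\Im\phi(z)=vq+\int_0^\infty\Big(v-e^{-sx}\big(v\cos vx+s\sin vx\big)\Big)\Pi(\dd x).$$
Since $v\cos vx+s\sin vx\le v(1+sx)$, the right-hand side is at least $v\rho(s)$. Moreover $|\psi(z)|\le\psi(s)$, so
$$\sin\big(\Im\ell(z)\big)=\frac{-\Im\psi(z)}{|\psi(z)|}\ge\frac{v\rho(s)}{|z|^2\psi(s)}=\frac{N(s)v}{s^2+v^2}>0.$$
As $\Im\ell(z)=\arg z-\arg\phi(z)\in(-\pi,\pi)$, we have $\Im\ell(z)\in(0,\pi)$. Hence $\Im\ell(z)\ge\sin(\Im\ell(z))$, which proves the first claim. Integrating,
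$$\Re\int_s^z\ell(w)\,\dd w=-\int_0^v\Im\ell(s+iy)\,\dd y\le-\frac{N(s)}2\ln\left(1+\frac{v^2}{s^2}\right).$$
In addition $|e^{\ell(z)-\ell(s)}|\le|z|/s$, because $|\phi(z)|\ge\phi(s)$. Lemma \ref{lem:stirling} now gives \eqref{decay} for $v\ge0$, and the case $v<0$ follows by conjugation.
\end{proof}

\subsection{Proof of Proposition \ref{prop:saddle}}

Write $N=N(s)$, which tends to $\infty$ by \eqref{Ninf}, and $z=s+iv$. We have $\int_0^\infty r^{z-1}\p(I>r)\,\dd r=\M(z)/z$. For fixed $n$ and large $s$, the bound \eqref{decay} allows us to invert this transform and to differentiate $n$ times under the integral. So $k_n$ exists and
$$k_n(r)=\frac1{2\pi}\int_\R\M(z)\,\pi_n(z)\,r^{-z-n}\,\dd v,\qquad\pi_n(z)=\frac1z\prod_{j=0}^{n-1}(z+j).$$
Take $r=te^{x/s}$ and substitute $v=sy/\sqrt N$. This gives
$$k_n\big(te^{x/s}\big)=e^{-x-nx/s}\,\frac{s^n\M(s)t^{-s-n}}{2\pi\sqrt N}\int_\R\frac{\M(z)t^{-iv}}{\M(s)}\;\frac{\pi_n(z)}{s^{n-1}}\;e^{-ixy/\sqrt N}\,\dd y.$$

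Fix $y$. Then $v/s\to0$, so the last two factors of the integrand tend to $1$. By Lemma \ref{lem:stirling} and $t=e^{\ell(s)}$, the first factor equals
$$\exp\left(i\int_0^v\big(\ell(s+iw)-\ell(s)\big)\dd w+\frac{\ell(z)-\ell(s)}2+O(1/s)\right).$$
By Lemma \ref{lem:second}, $\ell(s+iw)-\ell(s)=iwN/s^2+O(w^2N/s^3)$ for $|w|\le s$. The exponent is therefore $-y^2/2+O(N^{-1/2})+O(\sqrt N/s)$. Since $N\le s$, it tends to $-y^2/2$.

Finally, $|\pi_n(z)|/s^{n-1}\le C(1+v^2/s^2)^{n/2}$ for $s\ge1$. By \eqref{decay}, once $N\ge\max(4,2n+1)$, the integrand is bounded by a constant times
$$\left(1+\frac{y^2}N\right)^{\frac14+\frac n2-\frac N2}\le\left(1+\frac{y^2}N\right)^{-N/4}\le\left(1+\frac{y^2}4\right)^{-1}.$$
By dominated convergence the integral tends to $\sqrt{2\pi}$. \qed

\section{Yaglom limits: Fr\'echet cases}

This section proves Theorem \ref{th:frechet} and Corollary \ref{cor}. The core is the following statement on renewal measures. Let $F$ be a measure on $(0,\infty)$ with mass $p\in(0,1)$, not carried by any $r\Z$, and put
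$$u=\sum_{n\ge0}F^{*n},\qquad\gamma=\sup\{\lambda\ge0:\wh F(\lambda)<1\}.$$
We assume that $\gamma>0$ and use the notation of Section \ref{sec:conv}. Note that $\wh F(\gamma)\le1$. For $0<\beta<\gamma$ we have $\wh u(\beta)<\infty$, so
$$W_\beta(x)=\sup_{t\ge0}e^{\beta t}\,\ov u(x+t)$$
is finite. It is non-increasing, it dominates $\ov u$, and $W_\beta(x+t)\le e^{-\beta t}W_\beta(x)$ for $t\ge0$.

\begin{proposition}\label{prop:renewal}
The following are equivalent:
\begin{enumerate}
\item[$\mathrm{(i)}$] $\ov u\in\mathcal L_\gamma$;
\item[$\mathrm{(ii)}$] $D_a\ov F=o(\ov u)$ for all $a>0$;
\item[$\mathrm{(iii)}$] for some $\beta\in(0,\gamma)$, $D_a\ov F=o(W_\beta)$ for all $a>0$.
\end{enumerate}
If they hold and $\wh F(\gamma)=1$, then $\ov F=o(\ov u)$.
\end{proposition}

We will often use that, for all $x,t\in\R$,
\begin{equation}\label{basic}
\ov F\le\ov u,\qquad F*\ov u\le\ov u,\qquad\ov u(x-t)\le C_t\,\ov u(x),\qquad W_\beta(x-t)\le C_tW_\beta(x),
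\end{equation}
where $C_t<\infty$ does not depend on $x$. The first two bounds come from $u=\delta_0+F*u$. For the third, choose $n$ with $F^{*n}(t,\infty)>0$ and note that $\ov u(x)\ge F^{*n}*\ov u(x)\ge F^{*n}(t,\infty)\,\ov u(x-t)$. The fourth follows from the third.

Proposition \ref{prop:renewal} is proved in Sections \ref{sec:lemmas} and \ref{sec:proofrenewal}, and applied to $\xi$ in Sections \ref{sec:prooffrechet} and \ref{sec:proofcor}.

\subsection{Two lemmas}\label{sec:lemmas}

We separate large steps from small ones with the cut-off $\chi(y)=\min\big(1,(y-1)^+\big)$. For a measure $\mu$ and $1\le K\le L\le\infty$, set
$$\mu_{K,L}(\dd y)=\big(\chi(y/K)-\chi(y/L)\big)\mu(\dd y)=\left(\int_1^2\one_{\{K<y/\omega\le L\}}\,\dd\omega\right)\mu(\dd y).$$

\begin{lemma}\label{lem:cut}
Let $a>0$, let $\mu$ be a finite measure on $[0,\infty)$, and let $W>0$ be non-increasing, with $\ov\mu\le W$ and $D_a\ov\mu=o(W)$. There are numbers $\varepsilon_K$, tending to $0$ as $K\to\infty$, such that for all $L\in[K,\infty]$ and all $z\in\R$,
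$$\big|D_a\ov{\mu_{K,L}}(z)\big|\le\varepsilon_K\,W(z)\,\one_{\{z\le2L\}}.$$
\end{lemma}

\begin{proof}
The left-hand side vanishes for $z>2L$. Let $w=\chi(\cdot/K)-\chi(\cdot/L)$, and let $\mu_a$ be the measure with tail $e^{\gamma a}\ov\mu(\cdot+a)$. Then
$$D_a\ov{\mu_{K,L}}(z)=\int_{(z,\infty)}w\,\dd(\mu_a-\mu)+\int_{(z,\infty)}\big(w(y+a)-w(y)\big)\mu_a(\dd y).$$
The first term equals $\int_1^2\big(D_a\ov\mu(z\vee K\omega)-D_a\ov\mu(z\vee L\omega)\big)\dd\omega$, where $D_a\ov\mu(\infty)=0$. Its modulus is at most $2W(z)\sup_{y\ge K}|D_a\ov\mu(y)|/W(y)$. Since $w$ is $1/K$-Lipschitz, the modulus of the second term is at most $ae^{\gamma a}W(z)/K$.
\end{proof}

Lemma \ref{lem:cut} says that shifting one large step produces an error of order $\varepsilon_KW$. Convolving this error with the remaining steps leads to $u*u$, which may be much larger than $u$. The next lemma shows that this loss does not occur if the shifted step is, up to a factor $2$, smaller than two other steps.

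\begin{lemma}\label{lem:sym}
Let $0<\beta<\beta'<\gamma$. There is $C$ such that for all $x\in\R$ we have $F*W_\beta(x)\le CW_{\beta'}(x)$ and, writing $z=x-y_1-y_2-v$,
\begin{equation}\label{sym}
\iiint\one_{\{y_1\wedge y_2\ge1,\ z\le2(y_1\wedge y_2)\}}\,W_\beta(z)\,F(\dd y_1)F(\dd y_2)u(\dd v)\le C\,W_{\beta'}(x).
\end{equation}
\end{lemma}

\begin{proof}
We have
$$W_\beta(z)\le e^\beta\sum_{k\ge0}e^{\beta k}\,\ov u(z+k),\qquad\sum_{k\ge0}(k+4)^2e^{\beta k}\,\ov u(x+k)\le CW_{\beta'}(x).$$
With $F*\ov u\le\ov u$, this gives the first claim. For the second, let $J_k$ be the integral in \eqref{sym} with $\ov u(z+k)$ in place of $W_\beta(z)$. It suffices to prove that
\begin{equation}\label{Jk}
(1-p)J_k\le\big(1+(k+4)^2\big)\,\ov u(x+k).
\end{equation}
Where $z+k<0$ we have $(1-p)\ov u(z+k)=1$. This region contributes at most $F^{*2}*\ov u(x+k)\le\ov u(x+k)$ to the left-hand side of \eqref{Jk}.

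Where $z+k\ge0$, we decompose at the first step that passes the level $z+k$:
$$(1-p)\,\ov u(z+k)=\sum_{r\ge0}F^{\otimes(r+1)}\big(a_1+\dots+a_r\le z+k<a_1+\dots+a_{r+1}\big).$$
We also expand $u(\dd v)=\sum_{j\ge0}F^{*j}(\dd v)$. The term with indices $(r,j)$ is the $F^{\otimes n}$-measure, with $n=r+j+3$, of a set of vectors $(a_1,\dots,a_{r+1},y_1,y_2,v_1,\dots,v_j)$. Each of these vectors has two properties:
\begin{itemize}
\item the sum of all its coordinates exceeds $x+k$;
\item $a_1+\dots+a_r\le2(y_1\wedge y_2)+k\le(k+2)(y_1\wedge y_2)$.
\end{itemize}
Consider the $r+2$ coordinates $a_1,\dots,a_r,y_1,y_2$. Call one of them \emph{high} if at most $k+4$ of these $r+2$ coordinates are greater than or equal to it. By the second property, at most $k+2$ of $a_1,\dots,a_r$ are $\ge y_1\wedge y_2$, so both $y_1$ and $y_2$ are high. On the other hand, no vector has more than $k+4$ high coordinates, as one sees by considering the smallest of them.

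The restriction of $F^{\otimes n}$ to the vectors with the first property is invariant under permutations, and its mass is $\ov{F^{*n}}(x+k)$. Averaging over the $(r+1)(r+2)$ ordered pairs of distinct coordinates, we find that the term $(r,j)$ is at most
$$\frac{(k+4)^2}{(r+1)(r+2)}\;\ov{F^{*(r+j+3)}}(x+k).$$
Summing over $j$ and then over $r$ gives at most $(k+4)^2\,\ov u(x+k)$. This proves \eqref{Jk}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:renewal}}\label{sec:proofrenewal}

Write $Pf(t)=\int f(t+y)F(\dd y)$, so that $P$ multiplies $e^{\gamma t}$ by $\wh F(\gamma)$. Clearly (ii) implies (iii).

\subsubsection{(i) implies (ii) and the last assertion}

Fix $a>0$. Lemma \ref{lem:cut}, applied with $\mu=u$ and $W=\ov u$, and \eqref{basic} give $|D_a(F*\ov{u_{K,\infty}})|\le\varepsilon_K\ov u$. For $x\ge0$,
$$\ov u(x)=F*\ov u(x)=F*\ov{u_{K,\infty}}(x)+(u-u_{K,\infty})*\ov F(x).$$
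Let $f$ be a limit point of $\ov F$ relative to $\ov u$. The measure $u-u_{K,\infty}$ has compact support, so we may pass to the limit in this identity. By (i), the function $f_K(t)=\int f(t+y)(u-u_{K,\infty})(\dd y)$ satisfies
$$f_K(t)\le e^{\gamma t},\qquad\big|e^{\gamma a}f_K(t-a)-f_K(t)\big|\le\varepsilon_Ke^{\gamma t}.$$
As $K\to\infty$, $f_K$ increases to $f_\infty=\sum_{j\ge0}P^jf$. Hence $f_\infty$ is finite and $f_\infty(t)=e^{\gamma a}f_\infty(t-a)$ for all $t$ and all $a>0$. Thus $f_\infty(t)=ce^{\gamma t}$, and
$$f(t)=f_\infty(t)-Pf_\infty(t)=c\big(1-\wh F(\gamma)\big)e^{\gamma t}.$$
This proves (ii). If $\wh F(\gamma)=1$, all limit points vanish, so $\ov F=o(\ov u)$.

\subsubsection{(iii) implies (i)}

Fix $\beta'\in(\beta,\gamma)$ and let $W=W_{\beta'}$. Below, $C$ does not depend on $K$ or $x$.

\medskip\noindent(1) \textbf{Large steps.} Fix $a>0$. Let $B=F_{K,\infty}$, and let $A=F-B$, which is carried by $(0,2K]$. Lemma \ref{lem:cut}, applied with $F$ and $W_\beta$, gives $|D_a\ov B|\le\varepsilon_KW_\beta$ on $\R$. By the first claim of Lemma \ref{lem:sym},
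\begin{equation}\label{B12}
\big|D_a\ov B\big|+\big|D_a\ov{A*B}\big|+\big|D_a\ov{B^{*2}}\big|\le C\varepsilon_KW.
\end{equation}
Next, $B$ is the $y$-marginal of $\one_{\{y/\omega>K\}}F(\dd y)\,\dd\omega$, where $\omega\in[1,2]$. Among three such pairs $(y,\omega)$, the ratios $y/\omega$ are almost everywhere distinct. Singling out the smallest ratio, we get
$$B^{*3}=3\int\one_{\{L>K\}}\;\delta_{y_1+y_2}*F_{K,L}\;F(\dd y_1)F(\dd y_2)\,\dd\omega_1\dd\omega_2,\qquad L=\frac{y_1}{\omega_1}\wedge\frac{y_2}{\omega_2}.$$
Here $1\le K<L\le y_1\wedge y_2$. We convolve with $u$, apply Lemma \ref{lem:cut} to $F_{K,L}$, and use \eqref{sym}. This yields
\begin{equation}\label{B3}
\big|D_a\ov{B^{*3}*u}\big|\le C\varepsilon_KW.
\end{equation}
Iterating the identity $(\delta_0-A)*u=\delta_0+B*u$, we obtain
\begin{align*}
(\delta_0-A)^{*2}*u&=(\delta_0-A)+B+B^{*2}*u,\\
(\delta_0-A)^{*3}*u&=(\delta_0-A)^{*2}+B-A*B+B^{*2}+B^{*3}*u.
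\end{align*}
Together with \eqref{B12} and \eqref{B3}, this shows that on $(4K,\infty)$
\begin{equation}\label{third}
(\delta_0-A)^{*2}*\ov u\ge0,\qquad\Big|D_a\big((\delta_0-A)^{*3}*\ov u\big)\Big|\le C\varepsilon_KW.
\end{equation}

\medskip\noindent(2) \textbf{Limit points.} By \eqref{basic}, the limit points of $\ov u$ relative to $W$ are well defined. Let $h$ be one of them. Fatou's lemma gives $Ph\le h$, so all the $P^jh$ are finite. Put $h_j=(1-P)^jh$ for $j=1,2,3$, and $P_Kf(t)=\int f(t+y)A(\dd y)$. Since $A$ has compact support, we may pass to the limit in \eqref{third}:
$$(1-P_K)^2h\ge0,\qquad\big|e^{\gamma a}(1-P_K)^3h(t-a)-(1-P_K)^3h(t)\big|\le C\,C_t\,\varepsilon_K.$$
As $K\to\infty$, $P_K^jh$ increases to $P^jh$. Since $a>0$ is arbitrary, we conclude that
$$h_1\ge0,\qquad h_2\ge0,\qquad h_3\text{ is a multiple of }e^{\gamma t}.$$
By telescoping, $\sum_jP^jh_2\le h_1$ and $\sum_jP^jh_1\le h$. In particular $P^nh_2\to0$ and $P^nh_1\to0$ pointwise. Therefore
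$$h_2=\sum_{j\ge0}P^jh_3,\qquad h_1=\sum_{j\ge0}P^jh_2,\qquad h=\sum_{j\ge0}P^jh_1+h_0,$$
where the three series converge and $h_0$ is the decreasing limit of $P^nh$. Reading these identities from left to right, we see that each series is a multiple of $e^{\gamma t}$ (the zero multiple if $\wh F(\gamma)=1$). Moreover $0\le h_0\le h$, and $Ph_0=h_0$ by dominated convergence. The only possible real root of $\wh F=1$ is $\gamma$. By Theorem \ref{th:deny}, $h_0$ is a.e.\ a multiple of $e^{\gamma t}$, and hence so is $h$. We have proved that
\begin{equation}\label{almost}
D_a\ov u=o(W)\qquad\text{for all }a>0.
\end{equation}

\medskip\noindent(3) \textbf{Comparison of $W$ and $\ov u$.} Choose $\eta$ with $e^{-\gamma}<\eta<e^{-\beta'}$. By \eqref{almost} and $\ov u\le W$, we have $\ov u(y+1)\le\eta W(y)$ for large $y$. So for large $x$ and all $t\ge1$,
$$e^{\beta't}\,\ov u(x+t)\le\eta e^{\beta't}W(x+t-1)\le\eta e^{\beta'}W(x).$$
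Since $\eta e^{\beta'}<1$, the supremum defining $W(x)$ can be restricted to $t\le1$. Thus $W(x)\le e^{\beta'}\ov u(x)$, and \eqref{almost} gives (i). \qed

\subsection{Proof of Theorem \ref{th:frechet}}\label{sec:prooffrechet}

From now on $X$ is non-monotone, so that $\ov\xi$ is a.s.\ finite with unbounded support. The exponent $\gamma$ is the one defined from $\Psi$ in the introduction.

\subsubsection{A renewal structure}

Let $\Lambda$ be uniform on $(0,1)$ and independent of $\xi$, and let $T=\inf\{t:\xi_t>\Lambda\}$. Define
$$F(\dd y)=\p(\xi_T\in\dd y,\,T<\infty),\quad Z(\dd y)=\p(\ov\xi\in\dd y,\,T=\infty),\quad G(\dd y)=\e\int_0^{T\wedge\zeta}\one_{\{\xi_t\in\dd y\}}\dd t.$$
These measures are carried by $(0,\infty)$, $[0,1]$ and $(-\infty,1]$ respectively, and $F$ and $G$ are non-zero. The strong Markov property and the compensation formula give
\begin{equation}\label{markov}
m=Z+F*m,\qquad U=G+F*U,\qquad\ov F=G*\ov\Pi\ \text{ on }(1,\infty).
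\end{equation}
The mass $p$ of $F$ is less than $1$. Otherwise $m=F^{*n}*m$ for all $n$, which is impossible for a probability measure on $[0,\infty)$. With $u=\sum_nF^{*n}$ we thus have
\begin{equation}\label{mu}
m=Z*u,\qquad(1-p)\,\ov u(x)\le\ov m(x)\le(1-p)\,\ov u(x-1).
\end{equation}

\begin{lemma}\label{lem:structure}\leavevmode
\begin{enumerate}
\item[$\mathrm{(i)}$] We have $\gamma=\sup\{\lambda\ge0:\wh F(\lambda)<1\}$, and this is the abscissa of convergence of $\wh m$.
\item[$\mathrm{(ii)}$] If $\xi$ is not lattice, then $F$ is not carried by any $r\Z$.
\item[$\mathrm{(iii)}$] Assume that $\gamma>0$ and that $\xi$ is not lattice. Then $U=G*u$, $\wh G$ is finite on $(0,\gamma]$, and neither $\wh G$ nor $\wh Z$ vanishes on the line $\Re z=\gamma$. Moreover $\wh F(\gamma)=1$ if and only if $\Psi(\gamma)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $0<\lambda<\gamma$, then $\wh U(\lambda)=-1/\Psi(\lambda)<\infty$, and \eqref{markov} gives $\wh F(\lambda)<1$. By \eqref{mu}, $\wh F(\lambda)<1$ is equivalent to $\wh m(\lambda)<\infty$. If this holds for some $\lambda\ge0$, then $e^{t\Psi(\lambda)}\le\wh m(\lambda)$ for all $t$, so $\Psi(\lambda)\le0$.

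(ii) Suppose that $F$ is carried by $r\Z$. By Fubini's theorem, a.s., for almost every level $y\in(0,\ov\xi\wedge1)$ the position of $\xi$ at first passage above $y$ lies in $r\Z\cap[y,\ov\xi\,]$. Letting $y\uparrow\ov\xi$, we get $\ov\xi\in r\Z$ a.s.\ on $\{\ov\xi\le1\}$. So $Z$ is carried by $r\Z$, and by \eqref{mu} so is $m$. On $\{t<\zeta\}$ we have $\ov\xi=\max(\sup_{s\le t}\xi_s,\ \xi_t+\ov\xi{}')$, where $\ov\xi{}'$ is an independent copy of $\ov\xi$. As $\ov\xi{}'$ is unbounded, the second term is the larger one with positive conditional probability given the past. Hence $\xi_t\in r\Z$ a.s.\ on $\{t<\zeta\}$.

(iii) Let $0<\lambda<\gamma$. Then $\wh G(\lambda)\le\wh U(\lambda)<\infty$, and $\wh G(\gamma)<\infty$ because the support of $G$ is bounded above. Iterating \eqref{markov} gives $U=G*u$, since $\wh F(\lambda)^n\wh U(\lambda)\to0$.

Let $\kappa$ be the Laplace exponent of the ascending ladder height process. We have $\wh m(\lambda)=\kappa(0)\int_0^\infty e^{-t\kappa(-\lambda)}\dd t<\infty$, so $\kappa(-\lambda)>0$. By monotone convergence $\kappa(-\gamma)$ is finite. Hence $\kappa(-z)$, like $\Psi(z)$, is finite and continuous on the strip $0<\Re z\le\gamma$. Inside the strip, $\wh U(z)=-1/\Psi(z)$ and $\wh m(z)=\kappa(0)/\kappa(-z)$. By \eqref{markov} and continuity,
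$$1-\wh F(z)=-\Psi(z)\,\wh G(z)=\frac{\kappa(-z)}{\kappa(0)}\,\wh Z(z),\qquad0<\Re z\le\gamma.$$
For $v\neq0$ we have $\wh F(\gamma+iv)\neq1$, by (ii) and $\wh F(\gamma)\le1$. For $v=0$, $\wh G(\gamma)$ and $\wh Z(\gamma)$ are positive. The remaining claims follow.
\end{proof}

Under the assumptions of (iii), Proposition \ref{prop:renewal} applies to $F$. Choose $R>0$ with $G[-R,1]>0$. For $x>1$ we have $\ov F(x)\ge G[-R,1]\,\ov\Pi(x+R)$ and $\ov U(x)\ge G[-R,1]\,\ov u(x+R)$. By \eqref{basic},
\begin{equation}\label{compare}
\ov\Pi(x)=O\big(\ov F(x-R)\big),\qquad\ov\Pi=O(\ov u),\qquad\ov u=O(\ov U).
\end{equation}

\subsubsection{Sufficiency}

Assume that $\gamma>0$, that $\xi$ is not lattice, and that \eqref{crit} holds. Note that \eqref{critC} implies \eqref{crit}. Fix $\beta\in(0,\gamma)$. For $y\le1$,
$$W_\beta(x-y)\le e^{-\beta(1-y)}W_\beta(x-1)\le C_1e^{\beta y}W_\beta(x),$$
so $G*W_\beta\le C_1\wh G(\beta)W_\beta$. In particular $\ov U=G*\ov u=O(W_\beta)$, and \eqref{crit} gives $D_a\ov\Pi=o(W_\beta)$. Since $G$ is carried by $(-\infty,1]$, it follows that
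$$D_a\ov F=G*D_a\ov\Pi=o(G*W_\beta)=o(W_\beta).$$
By Proposition \ref{prop:renewal}, $\ov u\in\mathcal L_\gamma$. Since $Z$ has compact support, $\ov m=Z*\ov u\in\mathcal L_\gamma$. By Proposition \ref{prop:AR}, $\p(I>t)$ is regularly varying with index $-\gamma$. Proposition \ref{prop:HR}(iii) gives the Yaglom limit, with $g(t)=t$.

\subsubsection{Necessity}

Assume that $X$ has a Yaglom limit. By Propositions \ref{prop:HR}(iii) and \ref{prop:AR}, $\ov m\in\mathcal L_\lambda$ for some $\lambda>0$. Then $\lambda$ is the abscissa of convergence of $\wh m$, so $\gamma=\lambda>0$. Also $\xi$ is not lattice, for otherwise $\ov m$ would be constant between consecutive lattice points.

We apply Lemma \ref{lem:wiener} with $\mu=Z$, $f=\ov u$ and $W=\ov m$. By \eqref{mu} and \eqref{basic}, this gives $\ov u\in\mathcal L_\gamma$. Proposition \ref{prop:renewal} then yields $D_a(G*\ov\Pi)=D_a\ov F=o(\ov u)$ for all $a>0$. We apply Lemma \ref{lem:wiener} again, with $\mu=G$, $f=\ov\Pi$ and $W=\ov u$, which is allowed by \eqref{compare}. We get $D_a\ov\Pi=o(\ov u)=o(\ov U)$, which is \eqref{crit}.

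If moreover $\Psi(\gamma)=0$, then $\wh F(\gamma)=1$, so $\ov F=o(\ov u)$. Now \eqref{critC} follows from \eqref{compare} and \eqref{basic}. \qed

\subsection{Proof of Corollary \ref{cor}}\label{sec:proofcor}

We start with (ii), and check \eqref{critC}. We may assume that $\ov\Pi$ never vanishes. By hypothesis there is $c>0$ such that $\liminf_{x\to\infty}\ov\Pi(x-a)/\ov\Pi(x)\ge ce^{\gamma a}$ for all $a>0$. For $b>0$ and $x>b+1$,
$$\ov u(x)=u*\ov F(x)\ge\int_{[0,b]}u(\dd v)\int G(\dd y)\,\ov\Pi(x-v-y).$$
We apply Fatou's lemma, let $b\to\infty$, and use $U=G*u$. This gives
$$\liminf_{x\to\infty}\frac{\ov u(x)}{\ov\Pi(x)}\ge c\int_{(0,\infty)}e^{\gamma y}\,U(\dd y).$$
The integral is infinite: $\wh U(\gamma)=\infty$ because $\Psi(\gamma)=0$, while $(-\infty,0]$ contributes at most $\wh U(\gamma/2)<\infty$. With \eqref{compare}, this proves \eqref{critC}.

In case (i), $\ov\Pi\in\mathcal L_\lambda$ for some $\lambda>0$, so $\xi$ is not lattice. The function $\Psi$ is finite on $[0,\lambda)$ and infinite on $(\lambda,\infty)$. It is negative just to the right of $0$, since either $q>0$ or $\e[\xi_1]\in[-\infty,0)$. Hence $0<\gamma\le\lambda$. If $\gamma<\lambda$, then $\Psi(\gamma)=0$ and (ii) applies. If $\gamma=\lambda$, then $D_a\ov\Pi=o(\ov\Pi)=o(\ov U)$ by \eqref{compare}. \qed

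\section{Examples}

\subsection{A Gumbel case without positive increase}

\begin{example}
The function $\phi(s)=s/\ln(1+s)=\int_0^1(1+s)^r\dd r$ is the Laplace exponent of a killed subordinator without drift. Condition \eqref{posinc} fails, since $s\phi'(s)/\phi(s)\to1$. Here $\varphi(t)=e^t-1$. By Theorem \ref{th:monotone}, conditionally on $\{t<T_0\}$, the variable $e^tX_t/t$ converges to the law with moments $n!/\prod_{i=1}^n\ln(1+i)$. By Theorem \ref{th:tail}, for some $c>0$,
$$\p(I>t)\sim c\,t^2e^{-t/2}\exp\left(-\int_1^t\frac{e^r}r\,\dd r\right).$$
\end{example}

\subsection{Fr\'echet cases: the L\'evy measure and the Cram\'er exponent do not decide}

\begin{example}\label{ex:two}
We construct sequences $r_k\downarrow0$ and $x_k\uparrow\infty$, starting from $r_1=x_1=1$, and we write $p_j=r_j-r_{j+1}$. Suppose the terms of index less than $k$ have been chosen. For a candidate $r_k\le r_{k-1}/2$ and for $b\in\{1,2\}$, let $\eta_{k,b}>0$ be the solution $\eta$ of
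$$b\eta+\sum_{j<k}p_j\big(e^{\eta x_j}-1\big)=r_k,$$
and put $x_k=\ln(1/r_k)/\eta_{k,1}$. As $r_k\to0$, the sum $\sum_{j<k}p_jx_j$ has a finite limit $\sigma$, and $\eta_{k,b}\sim r_k/(b+\sigma)$. Hence $x_k\to\infty$, and $r_ke^{\eta_{k,2}x_k}=r_k^{1-\eta_{k,2}/\eta_{k,1}}\to0$. We fix $r_k$ so small that
$$x_k\ge x_{k-1}+1,\qquad\eta_{k,2}\le1,\qquad r_ke^{\eta_{k,2}x_k}\le e^{-2x_{k-1}}/k.$$

For $b\in\{1,2\}$, let $\xi$ be the killed subordinator with drift $b$, L\'evy measure $\Pi=\sum_kp_ke^{-x_k}\delta_{x_k}$ and killing rate $q=b+\sum_kp_k(1-e^{-x_k})$. The associated pssMp increases and then jumps to $0$, so it is non-monotone. We have
$$\Psi(\lambda)=b(\lambda-1)+\sum_kp_k\big(e^{(\lambda-1)x_k}-1\big).$$
In both cases $\xi$ is not lattice, $\gamma=1$ and $\Psi(1)=0$. Also $q\ov U(x)=\p(\ov\xi>x)$, and
$$\tfrac12r_ke^{-x_k}\le\Pi[x_k,\infty)\le r_ke^{-x_k}.$$

Kill $\xi$, in addition, at its first jump of size at least $x_k$, and let $S_k$ be the supremum of the resulting process. The exponent of this process vanishes at $1+\eta_{k,b}$, and its jumps are at most $x_{k-1}$. Optional stopping of the exponential martingale gives
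$$e^{-(1+\eta_{k,b})(x_k+x_{k-1})}\le\p(S_k>x_k)\le\p(S_k\ge x_k)\le e^{-(1+\eta_{k,b})x_k}.$$

If $b=1$, the upper bound equals $r_ke^{-x_k}$. Therefore
$$\p(\ov\xi\ge x_k)\le\p(S_k\ge x_k)+\frac{\Pi[x_k,\infty)}q\le\Big(2+\frac1q\Big)\Pi[x_k,\infty).$$
So \eqref{critC} fails just to the left of the points $x_k$, and \emph{there is no Yaglom limit}.

If $b=2$, the lower bound is at least $kr_ke^{-x_k}$. For $x\in[x_{k-1},x_k)$ we get
$$q\ov U(x)\ge\p(S_k>x_k)\ge k\,\Pi[x_k,\infty)=k\,\ov\Pi(x).$$
So \eqref{critC} holds, and \emph{the Yaglom limit exists}.
\end{example}

\end{document}
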